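# A short proof of the theorem on local zeta functions and Newton polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial over a non-archimedean local field of any characteristic, globally non-degenerate with respect to its Newton polyhedron. We give a short proof of Zúñiga-Galindo's theorem on the rationality and the poles of Igusa's zeta function $Z(s,f,\chi)$. The proof consists of Hensel's lemma, one compactness argument, and one geometric series for each facet. It uses no desingularization, no stationary phase formula and no subdivision of cones. The description of the largest pole follows as well. Two clauses of the original statements are false as printed. We give counterexamples to them and prove corrected versions.

## 1. Introduction

Fix a non-archimedean local field $K$, with valuation ring $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Write $v$ for the valuation with $v(\varpi)=1$, and put $|z|_K=q^{-v(z)}$ and $ac(z)=z\varpi^{-v(z)}$. Igusa's local zeta function of a non-constant $f\in\mathcal O[x_1,\dots,x_n]$ and a continuous character $\chi$ of $\mathcal O^\times$ is

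$$Z(s,f,\chi)=\int_{\mathcal O^n}\chi(ac\,f(x))\,|f(x)|_K^s\,|dx|,\qquad \operatorname{Re}(s)>0 .$$

Here $\mathcal O^n$ has Haar measure one, and the integrand is $0$ where $f$ vanishes. In characteristic zero this function is rational in $q^{-s}$, by the work of Igusa [I] and Denef [D1].

The study of its poles through Newton polyhedra follows Varchenko's work [Va] over $\mathbb R$. Lichtin and Meuser [L-M] treated $p$-adic curves. A toric resolution gives candidate poles in any dimension (see [V-Z]), but its auxiliary rays add superfluous ones. Denef [D2] showed that, apart from $-1$, only the facets contribute when $\chi$ is trivial and $K$ has characteristic zero. Denef and Hoornaert [D-H] gave an explicit formula, assuming non-degeneracy modulo $p$.

Zúñiga-Galindo [Z2] allowed any characteristic, any character and bad reduction. His is the only proof we know in that generality. He iterates the stationary phase formula along a tree of singular points. He then cuts the normal cones into simplicial cones, splits their lattice points into translated semigroups, and runs an induction on the number of generators in which the polynomial changes at each step. The recent paper [L-N] follows the same scheme. The proof given here needs none of these constructions.

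Write $f=\sum_{l\in S}\alpha_lx^l$ with all $\alpha_l\ne0$. The *Newton polyhedron* $\Gamma(f)$ is the convex hull of $S+\mathbb R_+^n$. For $k\in\mathbb N^n$, where $0\in\mathbb N$, put

$$|k|=k_1+\dots+k_n,\qquad m(k)=\min_{l\in S}\langle k,l\rangle .$$

Let $\mathcal D\subset\mathbb N^n$ be the set of primitive vectors perpendicular to the facets of $\Gamma(f)$, and let $\mathcal D_+=\{a\in\mathcal D: m(a)\neq0\}$.

**Definition 1.1** ([Z2]). The polynomial $f$ is *globally non-degenerate* if the origin is a singular point of $f=0$ and, for each face $\gamma$ of $\Gamma(f)$, including $\Gamma(f)$, the polynomial $f_\gamma=\sum_{l\in S\cap\gamma}\alpha_lx^l$ and its partial derivatives have no common zero in $(K^\times)^n$.

Of the first condition we use only $f(0)=0$, which makes $\mathcal D_+$ non-empty. Let $c(\chi)$ be the least $c\ge1$ such that $\chi$ is trivial on $1+\varpi^c\mathcal O$, and set

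$$\delta(\chi)=\max_{a\in\mathcal D_+}\bigl(c(\chi)-c(\chi^{m(a)})\bigr)\ \ge 0.$$

**Theorem A.** *Let $f\in\mathcal O[x]$ be globally non-degenerate.*

*(i) For every $\chi$, the product*

$$(1-q^{-1-s})\prod_{a\in\mathcal D_+}\bigl(1-q^{-|a|-m(a)s}\bigr)\cdot Z(s,f,\chi)$$

*is a polynomial in $q^{-s}$. Thus $Z(s,f,\chi)$ is rational in $q^{-s}$, and each pole has one of the forms*

$$-\frac{|a|}{m(a)}+\frac{2\pi i}{\log q}\,\frac{j}{m(a)},\qquad -1+\frac{2\pi i}{\log q}\,j\qquad(a\in\mathcal D_+,\ j\in\mathbb Z).$$

*(ii) If the order of $\chi$ divides no $m(a)$ with $a\in\mathcal D_+$, then $Z(s,f,\chi)$ is a polynomial in $q^{-s}$ of degree at most $C(1+\delta(\chi))$, where $C$ does not depend on $\chi$.*

*(iii) If $K$ has characteristic zero, or its characteristic divides no $m(a)$ with $a\in\mathcal D_+$, then $\delta$ is bounded. The degree in (ii) is then bounded independently of $\chi$.*

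Theorem A of [Z2] asserts a degree bound independent of $\chi$ with no condition on the characteristic. **That assertion is false.** In Example 6.1 the degree equals $p\,\delta(\chi)$ and is unbounded, so the linear growth allowed in (ii) does occur. The rest of that theorem is contained in the statement above.

For the second result, put $\beta=\max_{a\in\mathcal D_+}(-|a|/m(a))$. The diagonal meets the boundary of $\Gamma(f)$ at $T_0=(-1/\beta,\dots,-1/\beta)$. Let $\tau_0$ be the smallest face containing $T_0$, and let $\rho$ be its codimension.

**Theorem B.** *Let $f\in\mathcal O[x]$ be globally non-degenerate. If $\beta>-1$, then $Z(s,f,\chi_{\rm triv})$ has a pole of order $\rho$ at $\beta$. If $\beta=-1$, it has a pole of order $\rho$ or $\rho+1$ there, and the order is $\rho+1$ whenever $f_{\tau_0}$ has a zero in $(\mathcal O\smallsetminus\{0\})^n$.*

By Hensel's lemma, the last condition holds if the reduction of $f_{\tau_0}$ has a smooth zero in $(\mathbb F_q^\times)^n$. So Theorem B contains Propositions 5.1 and 5.3 of [Z2]. Theorem B of [Z2] omits the smoothness of the zero, and Example 6.2 shows that it then fails.

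Several ideas below are borrowed. Splitting the integral according to the valuations of the coordinates is standard, as in [D-H] and [Z2]. The index $L$ comes from [Z1]. Its boundedness for a single polynomial is in [Z2], as is the substitution used for part (ii). Proposition 3.3 is modelled on the usual proof of the Hilbert–Serre theorem [A-M, Theorem 11.1].

The simplification comes from two steps. We bound $L$ for all rescalings of $f$ at once (Proposition 4.1), and we sum over all of $\mathbb N^n$ one facet at a time (Proposition 3.3).

Section 2 treats integrals without singular points, and Section 3 treats sums attached to $\Gamma(f)$. Theorems A and B are proved in Sections 4 and 5. Section 6 gives the two counterexamples.

## 2. Integrals without singular points

Put $t=q^{-s}$, $U=(\mathcal O^\times)^n$ and $\omega(z)=\chi(ac\,z)|z|_K^s$. For $g\in\mathcal O[x]$ and $u\in U$, set

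$$J(g)=\int_U\omega(g(x))\,|dx|,\qquad L(g,u)=\min\{v(g(u)),v(\partial_1g(u)),\dots,v(\partial_ng(u))\}.$$

For $e\in\mathbb N$, call $g$ *$e$-regular* if $L(g,u)\le e$ for all $u\in U$. This property depends only on $g$ modulo $\varpi^{e+1}$.

The next lemma is a standard use of Hensel's lemma; compare [Z2, §2] and [L-N, §2]. We prove it because the dependence on $\chi$ matters.

**Lemma 2.1.** *Let $g$ be $e$-regular.*

*(i) If $g'\equiv g \bmod \varpi^{2e+c(\chi)}$, then $J(g')=J(g)$.*

*(ii) If $\chi\ne\chi_{\rm triv}$, then $J(g)$ is a polynomial in $t$ of degree at most $2e$.*

*(iii) If $\chi=\chi_{\rm triv}$, then $J(g)=P(t)+Q(t)/(1-q^{-1}t)$, where the polynomials $P,Q$ have non-negative coefficients and are not both zero. If $g$ has a zero in $U$, then $Q\neq0$.*

*Proof.* Cut $U$ into finitely many balls $B=u+\varpi^{e+1}\mathcal O^n$. Fix one of them, and let $r=\min_i v(\partial_ig(u))$.

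Suppose $r>e$. Then $v(g(u))\le e$, so $v(g)$ is constant on $B$. Hence $B$ contributes a monomial in $t$ of degree at most $e$. Also $g'/g$ takes values in $1+\varpi^{c(\chi)}\mathcal O$ on $B$, so $\omega(g')=\omega(g)$ there.

Suppose $r\le e$, and put $j=e+1+r\le 2e+1$. Taylor's formula gives

$$g(u+\varpi^{e+1}y)=g(u)+\varpi^{j}G(y),$$

where $G\in\mathcal O[y]$ reduces modulo $\varpi$ to a non-zero linear form. Say $y_1$ occurs in this form. With the other variables fixed, $y_1\mapsto G(y)$ is an isometry of $\mathcal O$. It therefore permutes the classes modulo each power of $\varpi$, and preserves the measure.

So the mean of $\omega(g)$ on $B$ is the mean of $\omega$ on the disc $g(u)+\varpi^j\mathcal O$. Replacing $g$ by $g'$ changes neither $r$ nor this disc, which proves (i).

If the disc does not contain $0$, the mean is a monomial in $t$ of degree less than $j$. If it contains $0$, the mean is $t^j\int_{\mathcal O}\omega(z)|dz|$. This is $0$ for $\chi\ne\chi_{\rm triv}$, and $t^j(1-q^{-1})/(1-q^{-1}t)$ for $\chi=\chi_{\rm triv}$. A ball containing a zero of $g$ is of this last kind. Finally, for $\chi=\chi_{\rm triv}$ all the monomials above have positive coefficients. This proves (ii) and (iii). ∎

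## 3. Newton polyhedra

The polyhedron $\Gamma(f)$ is defined by the inequalities $\langle a,x\rangle\ge m(a)$, $a\in\mathcal D$, and $m(k)$ is the minimum of $\langle k,x\rangle$ on it. By the duality theorem of linear programming [S, Chapter 7], for each $k\in\mathbb N^n$ there are real numbers $\lambda_a\ge0$ with

$$k=\sum_{a\in\mathcal D}\lambda_aa,\qquad m(k)=\sum_{a\in\mathcal D}\lambda_am(a).\tag{3.1}$$

This is the only result from convex geometry needed for Theorem A.

**Definition 3.1.** For $k\in\mathbb N^n$ and $l\in S$, put $d_l(k)=\langle k,l\rangle-m(k)$. Collect these numbers and the coordinates of $k$ into the vector

$$d(k)=\bigl(k,(d_l(k))_{l\in S}\bigr)\in\mathbb N^n\times\mathbb N^S .$$

The *depth* of $k$ in the direction $a\in\mathcal D$ is

$$h_a(k)=\max\{j\in\mathbb N:\ d(k)\ge j\,d(a)\ \text{in every coordinate}\}.$$

From (3.1) we get $d(k)=\sum_a\lambda_ad(a)$, hence $\lambda_a<h_a(k)+1$. Therefore

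$$|k|\le\sum_{a\in\mathcal D}(h_a(k)+1)\,|a|,\qquad m(k)\le\sum_{a\in\mathcal D_+}(h_a(k)+1)\,m(a).\tag{3.2}$$

**Lemma 3.2.** *If $h_a(k)\ge1$, then $k\pm a\in\mathbb N^n$ and*

$$m(k\pm a)=m(k)\pm m(a),\qquad d(k\pm a)=d(k)\pm d(a).$$

*Hence, for $j\ge1$, translation by $a$ is a bijection from $\{h_a=j\}$ onto $\{h_a=j+1\}$.*

*Proof.* We have $d(k)\ge d(a)$, so $k\pm a\in\mathbb N^n$, and the numbers

$$\langle k\pm a,l\rangle-(m(k)\pm m(a))=d_l(k)\pm d_l(a),\qquad l\in S,$$

are non-negative. Some $l$ has $d_l(k)=0$, and then $d_l(a)=0$ too. So the least of these numbers is $0$. This gives both formulas, and they imply $h_a(k\pm a)=h_a(k)\pm1$. ∎

Call a function $\varphi:\mathbb N^n\to\mathbb C[t]$ *stable* if, for some $N\ge1$, the value $\varphi(k)$ depends only on the coordinatewise truncation $\min(d(k),N)$. Such a function has finitely many values. So the series

$$\Sigma(\varphi)=\sum_{k\in\mathbb N^n}\varphi(k)\,w(k),\qquad\text{where } w(k)=q^{-|k|}t^{m(k)},$$

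converges absolutely for $|t|\le1$.

**Proposition 3.3.** *If $\varphi$ is stable, then $\prod_{a\in\mathcal D}(1-w(a))\cdot\Sigma(\varphi)$ is a polynomial in $t$.*

*Proof.* Take $N$ as in the definition, and fix $a\in\mathcal D$. Let $\sigma_j$ be the part of $\Sigma(\varphi)$ where $h_a(k)=j$.

If $h_a(k)\ge N$, every coordinate of $d(k)$ that changes on adding $d(a)$ is already at least $N$. Lemma 3.2 then gives $\varphi(k+a)=\varphi(k)$ and $w(k+a)=w(a)w(k)$. Thus $\sigma_{j+1}=w(a)\sigma_j$ for $j\ge N$, and

$$(1-w(a))\,\Sigma(\varphi)=(1-w(a))(\sigma_0+\dots+\sigma_{N-1})+\sigma_N=\Sigma(\varphi'),$$

where

$$\varphi'(k)=\begin{cases}(1-w(a))\,\varphi(k)&\text{if }h_a(k)<N,\\ \varphi(k)&\text{if }h_a(k)=N,\\ 0&\text{if }h_a(k)>N.\end{cases}$$

The three cases are decided by the inequalities $d(k)\ge Nd(a)$ and $d(k)\ge(N+1)d(a)$. Both can be read from a high enough truncation of $d(k)$, so $\varphi'$ is stable. Its support lies in that of $\varphi$, and $h_a$ is bounded on it.

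Perform this step once for each $a\in\mathcal D$. All depths are bounded on the support of the resulting function. By (3.2) that support is finite, so the resulting sum is a polynomial. ∎

## 4. Local zeta functions of globally non-degenerate polynomials

For $k\in\mathbb N^n$, write $\varpi^kx=(\varpi^{k_1}x_1,\dots,\varpi^{k_n}x_n)$ and

$$g_k(x)=\varpi^{-m(k)}f(\varpi^kx)=\sum_{l\in S}\alpha_l\,\varpi^{d_l(k)}x^l\ \in\mathcal O[x].\tag{4.1}$$

The sets $\varpi^kU$ partition $\mathcal O^n$ up to a set of measure zero. Hence

$$Z(s,f,\chi)=\sum_{k\in\mathbb N^n}J(g_k)\,w(k).\tag{4.2}$$

The next proposition is the only place where non-degeneracy is used. It plays the role that properness plays in a toric resolution. The choice of subsequence is the one familiar from Dickson's lemma.

**Proposition 4.1.** *If $f$ is globally non-degenerate, there is an $e$ such that every $g_k$ is $e$-regular.*

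*Proof.* Otherwise there are $k^{(j)}\in\mathbb N^n$ and $u^{(j)}\in U$, $j\ge1$, with $L(g_{k^{(j)}},u^{(j)})\to\infty$. Pass to a subsequence along which $u^{(j)}$ tends to some $u\in U$, and each coordinate of $d(k^{(j)})$ is either constant or strictly increasing.

Let $T$ be the set of $l\in S$ for which $d_l(k^{(j)})$ is constant. It is not empty, because $d_l(k^{(2)})=0$ for some $l$. By (4.1), the $g_{k^{(j)}}$ converge coefficientwise to

$$g(x)=\sum_{l\in T}\alpha_l\,\varpi^{d_l(k^{(1)})}x^l .$$

So $g$ and its partial derivatives vanish at $u$.

Put $b=k^{(2)}-k^{(1)}\in\mathbb N^n$. For $l\in S$ we have

$$\langle b,l\rangle=m(k^{(2)})-m(k^{(1)})+\bigl(d_l(k^{(2)})-d_l(k^{(1)})\bigr),$$

which is minimal exactly when $l\in T$. Thus $T=S\cap\gamma$, where $\gamma$ is the face of $\Gamma(f)$ on which $\langle b,\cdot\rangle$ is minimal. (If $b=0$, then $\gamma=\Gamma(f)$.) It follows that

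$$g(x)=\varpi^{-m(k^{(1)})}f_\gamma(\varpi^{k^{(1)}}x).$$

Hence $f_\gamma$ and its partial derivatives vanish at $\varpi^{k^{(1)}}u\in(K^\times)^n$, contrary to Definition 1.1. ∎

We fix such an $e$ from now on. It does not depend on $\chi$.

### Proof of Theorem A

(i) By Lemma 2.1, $\varphi(k)=(1-q^{-1}t)J(g_k)$ is a polynomial in $t$ that depends only on $g_k$ modulo $\varpi^{2e+c(\chi)}$. By (4.1), $\varphi$ is stable. Now apply Proposition 3.3 and (4.2). The factors $1-w(a)$ with $m(a)=0$ are non-zero constants and can be dropped.

(ii) Put $N=2e+1+\delta(\chi)$. We claim that

$$J(g_k)=0\quad\text{if } h_a(k)\ge N\text{ for some }a\in\mathcal D_+ .\tag{4.3}$$

Let $c'=c(\chi^{m(a)})$. Since $\chi^{m(a)}$ is not trivial, there is a unit $z$ with $v(z-1)\ge c'-1$ and $\chi(z)^{m(a)}\ne1$. The substitution $x_i\mapsto z^{a_i}x_i$ preserves $U$ and its measure. It turns $g_k$ into $z^{m(a)}g'$, where

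$$g'(x)=\sum_{l\in S}\alpha_l\,\varpi^{d_l(k)}z^{d_l(a)}x^l .$$

Whenever $d_l(a)\ne0$ we have $d_l(k)\ge N$. So $g'\equiv g_k$ modulo $\varpi^{N+c'-1}$, and $N+c'-1\ge2e+c(\chi)$. By Lemma 2.1(i),

$$J(g_k)=\chi(z)^{m(a)}J(g')=\chi(z)^{m(a)}J(g_k).$$

This proves (4.3).

By (4.3) and (3.2), every non-zero term of (4.2) has $m(k)\le N\sum_{a\in\mathcal D_+}m(a)$. The character $\chi$ is not trivial, so the $J(g_k)$ form a finite set of polynomials of degree at most $2e$. Since $\sum_k q^{-|k|}$ converges, $Z(s,f,\chi)$ is a polynomial in $t$ of degree at most

$$2e+\bigl(2e+1+\delta(\chi)\bigr)\sum_{a\in\mathcal D_+}m(a).$$

(iii) Let $m=m(a)$ with $a\in\mathcal D_+$. By hypothesis $\nu=v(m)$ is finite. For $j>\nu$, the polynomial $\varpi^{-j-\nu}\bigl((1+\varpi^jy)^m-1\bigr)$ lies in $\mathcal O[y]$ and reduces to a non-zero multiple of $y$. By Hensel's lemma it maps $\mathcal O$ onto $\mathcal O$.

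So every element of $1+\varpi^{j+\nu}\mathcal O$ is the $m$-th power of an element of $1+\varpi^j\mathcal O$. Taking $j=c(\chi^m)+\nu$ gives $c(\chi)\le c(\chi^m)+2\nu$. Hence $\delta(\chi)\le2\max_{a\in\mathcal D_+}v(m(a))$. ∎

## 5. The largest pole of $Z(s,f,\chi_{\rm triv})$

In this section $\chi=\chi_{\rm triv}$ and $s=\beta+\varepsilon$, with $0<\varepsilon<-\beta$. The constants implied by $\ll$ and $\gg$ do not depend on $\varepsilon$.

Every $a\in\mathcal D$ satisfies $|a|+\beta m(a)\ge0$. Let $\mathcal A\subset\mathcal D_+$ be the set where equality holds. Its elements are the normals of the facets through $T_0$. These facets intersect in $\tau_0$, so $\mathcal A$ spans a space of dimension $\rho$. Put $\Lambda=\sum_{a\in\mathcal A}\mathbb Na$. On $\Lambda$ the function $m$ is additive, since it equals $\langle\cdot,T_0\rangle$ there.

**Proposition 5.1.** *For each fixed $b\in\mathbb N^n$,*

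$$\varepsilon^{-\rho}\ll\sum_{k\in b+\Lambda}w(k)\le\sum_{k\in\mathbb N^n}w(k)\ll\varepsilon^{-\rho}.$$

*Proof.* Since $t>1$ and $m(b+k)\ge m(k)$, we have $w(b+k)\ge q^{-|b|}w(k)$. Choose a linearly independent set $\mathcal A'\subset\mathcal A$ with $\rho$ elements. Summing over its combinations with coefficients in $\mathbb N$ gives

$$\sum_{k\in b+\Lambda}w(k)\ge q^{-|b|}\prod_{a\in\mathcal A'}\bigl(1-q^{-\varepsilon m(a)}\bigr)^{-1}\gg\varepsilon^{-\rho}.$$

For the upper bound, choose independent linear forms $z_1,\dots,z_n$ with integer coefficients such that $z_{\rho+1},\dots,z_n$ vanish on $\mathcal A$. Put

$$\|k\|=\varepsilon\sum_{i\le\rho}|z_i(k)|+\sum_{i>\rho}|z_i(k)|.$$

There is a $\kappa>0$, independent of $\varepsilon$, with $|a|+s\,m(a)\ge\kappa\|a\|$ for all $a\in\mathcal D$. Indeed, for $a\in\mathcal A$ both $|a|+s\,m(a)$ and $\|a\|$ are fixed positive multiples of $\varepsilon$. For the other $a$, the first is at least $|a|+\beta m(a)>0$ and the second is bounded.

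By (3.1) and the triangle inequality, $|k|+s\,m(k)\ge\kappa\|k\|$ for all $k\in\mathbb N^n$. The map $k\mapsto(z_i(k))_i\in\mathbb Z^n$ is injective, so

$$\sum_{k\in\mathbb N^n}w(k)\le\Bigl(\sum_{j\in\mathbb Z}q^{-\kappa\varepsilon|j|}\Bigr)^{\rho}\Bigl(\sum_{j\in\mathbb Z}q^{-\kappa|j|}\Bigr)^{n-\rho}\ll\varepsilon^{-\rho}.\qquad∎$$

### Proof of Theorem B

Let $\beta\ge-1$. By Lemma 2.1, the $J(g_k)$ form a finite set of functions, each holomorphic for $\operatorname{Re}(s)>-1$ and positive for real $s>-1$. By Proposition 5.1, the series (4.2) converges locally uniformly for $\operatorname{Re}(s)>\beta$. It therefore represents the continuation of $Z=Z(s,f,\chi_{\rm triv})$ there.

If $\beta>-1$, then $1\ll J(g_k)\ll1$ uniformly in $k$. Hence $\varepsilon^{-\rho}\ll Z\ll\varepsilon^{-\rho}$, and the pole has order $\rho$.

If $\beta=-1$, Lemma 2.1(iii) gives $1\ll J(g_k)\ll\varepsilon^{-1}$. Hence $\varepsilon^{-\rho}\ll Z\ll\varepsilon^{-\rho-1}$, and the order is $\rho$ or $\rho+1$.

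Suppose in addition that $f_{\tau_0}(\varpi^bu)=0$ for some $b\in\mathbb N^n$ and $u\in U$. Put

$$\mu=\min_{l\in S\cap\tau_0}\langle b,l\rangle,\qquad g(x)=\varpi^{-\mu}f_{\tau_0}(\varpi^bx),\qquad M=\mu+2e+1 .$$

Let $y\in M\sum_{a\in\mathcal A}a+\Lambda$. Then $\langle y,l\rangle$ equals $m(y)$ for $l\in S\cap\tau_0$, and is at least $m(y)+M$ for the other $l\in S$. Consequently $m(b+y)=\mu+m(y)$ and $g_{b+y}\equiv g\bmod\varpi^{2e+1}$.

Thus $g$ is $e$-regular, and $g(u)=0$. Lemma 2.1 gives $J(g_{b+y})=J(g)\gg\varepsilon^{-1}$. Summing over these $y$ with Proposition 5.1, we obtain $Z\gg\varepsilon^{-\rho-1}$. ∎

## 6. Examples

**Example 6.1 (the degree can be unbounded).** Let $K=\mathbb F_q((\varpi))$ have characteristic $p$, with $q>2$, and let

$$f(x)=x^p+x^{p+1}.$$

The face polynomials are $x^p$ and $f$, and $f'=x^p$. So $f$ is globally non-degenerate, and we may take $e=0$. Here $\mathcal D=\{1\}$ and $m(1)=p$.

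Let $j\ge1$ be prime to $p$. Every $p$-th power is a series in $\varpi^p$, so $1+\varpi^j$ is not a $p$-th power in $(\mathcal O/\varpi^{j+1}\mathcal O)^\times$. This finite group therefore has a character $\eta$ with $\eta^p=1$ and $\eta(1+\varpi^j)\ne1$.

Let $\chi_0$ be a non-trivial character of $\mathbb F_q^\times$. View both characters on $\mathcal O^\times$, and put $\chi=\chi_0\eta$. Then $\chi^p=\chi_0^p$ is not trivial, so the order of $\chi$ does not divide $p$. Also $c(\chi)=j+1$ and $c(\chi^p)=1$, so $\delta(\chi)=j$.

In (4.2) we have $w(k)=q^{-k}t^{pk}$. By Lemma 2.1(ii), every $J(g_k)$ is a constant. For $k\ge1$,

$$J(g_k)=\int_{\mathcal O^\times}\chi_0(x)^p\,\eta(1+\varpi^kx)\,|dx| .$$

This vanishes for $k>j$. For $k=j$, the map $x\mapsto\eta(1+\varpi^jx)$ induces a non-trivial additive character of $\mathbb F_q$. So $J(g_j)$ is $q^{-1}$ times a Gauss sum of absolute value $\sqrt q$.

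Hence $Z(s,f,\chi)$ has degree exactly $pj=p\,\delta(\chi)$ in $t$, and $j$ can be arbitrarily large. This contradicts the uniform bound in [Z2, Theorem A(ii)].

The example also locates the error. We have $g_j\equiv x^p\bmod\varpi^j$, but $J(g_j)\ne0=J(x^p)$. So the precision in Lemma 2.1(i) must depend on $\chi$, whereas the one in [Z2, Corollary 2.5] does not.

**Example 6.2 (a zero of the reduction is not enough).** Let $K=\mathbb Q_2$ and $f=x^2+y^2$. This polynomial is globally non-degenerate, with $\beta=-1$ and $\rho=1$. The faces containing $\tau_0$ are $\tau_0$ and $\Gamma(f)$. Both have face polynomial $f$, whose reduction vanishes at $(1,1)$. Theorem B of [Z2] would therefore give a double pole at $-1$.

However, $v(f)=0$ when exactly one of $x,y$ is odd, and $v(f)=1$ when both are odd. So $Z=Z(s,f,\chi_{\rm triv})$ satisfies

$$Z=\frac12+\frac t4+\frac{t^2}4\,Z,\qquad\text{that is,}\qquad Z=\frac1{2-2^{-s}} .$$

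The pole at $-1$ is simple.
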